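# A short proof that sparse sampling is near-Nash, with the optimal sample size

Claude

*Autonomous unpublished manuscript*

## Abstract

Kearns, Mansour and Singh showed that sparse sampling yields an approximate equilibrium of any general-sum stochastic game, with a sample size independent of the number of states. We prove this with one short lemma and one telescoping sum. The proof uses only independence, Jensen's inequality and elementary bounds on the exponential function. It also lowers the sample size from cubic to linear in the horizon. A separate example shows that the new sample size is optimal for this algorithm up to a constant factor, and that the originally printed dependence on the number of actions needs a correction.

## 1. The theorem

### Setting

In a two-player stochastic game, each player has $n\ge2$ actions. When the action pair $a=(i,j)$ is played in state $s$, player $k$ receives $M_k[s](a)\in[-1,1]$ and the next state is drawn from $P(\cdot\mid s,a)$. The state space is arbitrary, and all maps are assumed measurable. Fix any function $f$ that selects a Nash equilibrium of each bimatrix game, and a sample size $m$. The algorithm of Kearns, Mansour and Singh [1] is as follows.

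> **SparseGame**$(s,t)$
>
> 1. If $t=0$, set $Q_k=M_k[s]$ for $k=1,2$. Otherwise, for each action pair $a$ and each $\ell=1,\dots,m$, independently draw $s'\sim P(\cdot\mid s,a)$ and call SparseGame$(s',t-1)$, obtaining values $v_1^{a,\ell},v_2^{a,\ell}$. Set
> $$Q_k(a)=M_k[s](a)+\frac1m\sum_{\ell=1}^m v_k^{a,\ell}.$$
> 2. Return the strategies $(\alpha,\beta)=f(Q_1,Q_2)$ and the values $v_k=\mathbb E_{i\sim\alpha,\,j\sim\beta}\,Q_k(i,j)$.

Play starts at any state $s_0$ and has rounds $h=0,\dots,T$. We take $T\ge1$, since for $T=0$ the algorithm returns an exact equilibrium. In round $h$, one fresh call SparseGame$(s_h,T-h)$ is made, common to both players as in [1]. A player *obeys* if she always draws her action from her half of the returned pair.

Let $V_k$ be player $k$'s expected total payoff when both players obey. Let $B_k$ be the supremum of her expected total payoff over all her strategies, when her opponent obeys. Her strategy may use the whole past and even the internal samples of the current call. Clearly $B_k\ge V_k$. Our bounds on total payoffs imply the same bounds on per-round averages.

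### Previous results

The main theorem of [1], Theorem 2 there, states that $|B_k-V_k|\le2T\epsilon$ provided
$$m>c\big((T^3/\epsilon^2)\ln(T/\epsilon)+T\ln(n/\epsilon)\big)\tag{1}$$
for some constant $c$.

Condition (1) contains a slip. The proof in [1] needs $(n^2m)^Tn^2e^{-m\epsilon^2/(4T^2)}$ to be small, so the second term of (1) is missing a factor $T^2/\epsilon^2$. Restoring that factor gives, up to constants,
$$m>c\,(T^3/\epsilon^2)\ln(nT/\epsilon).\tag{2}$$

The proof in [1] adapts the analysis of Kearns, Mansour and Ng [2] for Markov decision processes. It runs a two-part induction on tail probabilities, using a Chernoff bound at each node and a union bound over the recursion tree. It then solves a recurrence for the failure probability and converts the tail bounds to expectations. It finishes with a perturbation lemma for matrix games and a second induction for best responses. The later single-agent analysis in [3, Appendix F] also propagates high-probability estimates through the tree. I know of no other proof of the theorem for games.

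### What is new

**Theorem 1.** *For every game, selection function, start state and sample size $m\ge1$, and for $k=1,2$,*
$$0\le B_k-V_k\le4(T+1)\sqrt{\frac{e\,T\ln(n^2+1)}{m}}.$$
*In particular, $|B_k-V_k|\le2T\epsilon$ whenever*
$$m\ge\frac{44\,T\ln(n^2+1)}{\epsilon^2}.\tag{3}$$

Let $0<\epsilon\le1$. Since $\ln(n^2+1)\le3\ln n$, Theorem 1 with $c=132$ gives:

- the theorem of [1] under condition (2), with a factor $T^2$ to spare;
- the theorem of [1] under the printed condition (1), whenever $n\le(T/\epsilon)^{T^2}$.

For unrestricted $n$, no absolute constant $c$ makes (1) sufficient. Section 3 proves this by showing that (3) is optimal up to a constant factor.

The proof of Theorem 1 is entirely contained in Section 2. It follows the actual play and never looks more than one level into the recursion. The key observation is that each entry of the current matrix averages $m$ copies of the very experiment that the players perform next if they choose that entry.

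## 2. The proof

The lemma bounds the cost of replacing a selected sample mean by one fresh sample.

**Lemma 2.** *Let $\mu_1,\dots,\mu_N$ be distributions on $[-1,1]$, and let $Y(a)$ be the mean of $m$ independent draws from $\mu_a$. Let $A$ be a random index, which may depend on the draws in any way, and let $X$ have conditional law $\mu_A$ given $A$. Then, for $|\lambda|\le1$,*
$$\mathbb E\,e^{\lambda Y(A)}\le\mathbb E\,e^{\lambda X}+\frac{e\ln(N+1)}m .$$

*Proof.* Put $g_a=\int e^{\lambda x}\,d\mu_a(x)$ and $Z=\max\{1,\ \max_a e^{\lambda Y(a)}/g_a\}$. Independence gives $\mathbb E\,e^{m\lambda Y(a)}=g_a^m$. Bounding the maximum by the sum, we get $\mathbb E Z^m\le N+1$, so $\mathbb E\ln Z\le\ln(N+1)/m$ by Jensen's inequality. Also,
$$e^{\lambda Y(A)}-g_A\le e^{\lambda Y(A)}(1-1/Z)\le e\ln Z .$$
Take expectations and use $\mathbb E\,g_A=\mathbb E\,e^{\lambda X}$. ∎

*Proof of Theorem 1.* Fix a player and drop the index $k$. Let her use any strategy while her opponent obeys. Let $Q_h$ and $v_h$ be her matrix and value in the call of round $h$. Let $a_h$ be the action pair played in that round, and $R_h$ her total payoff before it. Define her forecasts of the average payoff by
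$$X_h=\frac{R_h+v_h}{T+1},\qquad Y_h(a)=\frac{R_h+Q_h(a)}{T+1}.$$
These lie in $[-1,1]$, because $|R_h|\le h$ and $|Q_h(a)|\le T-h+1$. The last forecast $W=Y_T(a_T)$ is her realized average payoff. The first forecast has a mean $w=\mathbb EX_0$ that does not depend on her strategy.

The two steps of the algorithm give two facts.

**(a) Sampling.** Let $h<T$, and condition on everything before the call of round $h$, including $s_h$. Let $\mu_a$ be the law of
$$\frac{R_h+M[s_h](a)+v'}{T+1},$$
where $s'\sim P(\cdot\mid s_h,a)$ and $v'$ is her value from SparseGame$(s',T-h-1)$. Then $Y_h(a)$ is the mean of $m$ independent draws from $\mu_a$. The real transition and the next call use fresh randomness, so given also $a_h$, the forecast $X_{h+1}$ has law $\mu_{a_h}$.

**(b) Equilibrium.** Let $h\le T$, and condition on everything up to and including the call of round $h$. The opponent plays his half of a Nash equilibrium of that call's matrices. So the conditional mean of $Y_h(a_h)$ is at most $X_h$, with equality if she obeys.

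Put $\delta=e\ln(n^2+1)/m$ and $\eta=\sqrt{T\delta}$. We may assume $\eta\le1$, since $B-V\le2(T+1)$ always holds. Take $\lambda=\eta$ if her strategy is to obey, and $\lambda=-\eta$ if it is any other strategy. In both cases, (b) says that $\lambda X_h$ is at most the conditional mean of $\lambda Y_h(a_h)$. Therefore
$$\mathbb E\,e^{\lambda X_h}\ \le\ \mathbb E\,e^{\lambda Y_h(a_h)}\ \le\ \mathbb E\,e^{\lambda X_{h+1}}+\delta .$$
The first inequality is Jensen's and holds for $h\le T$. The second is Lemma 2, applied conditionally as in (a) with $N=n^2$, and holds for $h<T$.

Telescoping gives $\mathbb E\,e^{\lambda X_0}\le\mathbb E\,e^{\lambda W}+\eta^2$. Since $1+x\le e^x\le1+x+x^2$ for $|x|\le1$, it follows that
$$\lambda\,(w-\mathbb EW)\le2\eta^2 .$$
So obeying earns $\mathbb EW\ge w-2\eta$, while every other strategy earns $\mathbb EW\le w+2\eta$. Hence $B-V\le4(T+1)\eta$, which is the first claim.

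Under (3) we have $\eta\le\epsilon/4$, because $16e<44$. Thus $B-V\le(T+1)\epsilon\le2T\epsilon$. ∎

**Credit for the ingredients.** Bounding a maximum by a sum of exponential moments is a standard device [4, §2.5]. Telescoping "payoff so far plus estimated value" is the usual verification argument of dynamic programming, and exponentiating the return is familiar from risk-sensitive control [5]. Stagewise bias bounds for nested sample averages appear, for example, in [6]. For finite Markov decision processes, a comparable saving in the horizon is obtained from Bernstein's inequality and a Bellman equation for the variance [7]. No result of these works is used above.

## 3. The sample size cannot be improved

This section is not needed for Theorem 1. It shows that the departure from the printed condition (1) is forced. The example exploits the familiar upward bias of a maximum of sample means.

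**Proposition 3.** *There is an absolute constant $\kappa>0$ with the following property. For all $T,n\ge2$ and $m\ge8T\ln n$, there are a four-state game and a Nash selection function for which*
$$B_1-V_1\ge\kappa\,T\sqrt{T\ln n/m}.$$

So in this range of parameters, the guarantee $B_1-V_1\le2T\epsilon$ for all games requires $m\ge(\kappa^2/4)\,T\ln n/\epsilon^2$. This matches (3).

To see that (1) is insufficient, fix $c$, which we may take to be at least $8$. Fix $T=2$ and $\epsilon\in(0,1)$, and let $m$ be the least integer satisfying (1). As $n\to\infty$, the lower bound in Proposition 3 tends to $2\kappa/\sqrt c$, which does not depend on $\epsilon$. For small $\epsilon$ this violates the bound $2T\epsilon$, even if payoffs are averaged over the rounds.

The proof uses two classical inequalities. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

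- **Slud's inequality** [8]. If $K\sim\mathrm{Bin}(m,p)$ with $0<p\le1/4$, and $d\in[mp,m]$ is an integer, then $\Pr(K\ge d)\ge1-\Phi\big((d-mp)/\sqrt{mp(1-p)}\big)$.
- **Cantelli's inequality.** For $b>0$, $\Pr(U>\mathbb EU-b)\ge b^2/(b^2+\operatorname{Var}U)$.

*Proof.* Below, $c_1,\dots,c_4$ are positive absolute constants.

**Step 1: the bias of a maximum.** Let $p=1/(4T)$, let $K_1,\dots,K_n$ be independent $\mathrm{Bin}(m,p)$ variables, and put $p^*=\mathbb E[\max_iK_i]/m$. Write
$$\sigma^2=mp(1-p),\qquad x=\sqrt{\ln n},\qquad d=\lceil mp+\sigma x\rceil .$$
Since $mp\ge2\ln n$ and $p\le1/8$, we have $\sigma\ge1$, $\sigma x\le mp$ and $d\le m$. Slud's inequality and $(x+2)^2/2\le x^2+4$ give
$$\Pr(K_i\ge d)\ge1-\Phi(x+1)\ge\varphi(x+2)\ge c_1/n .$$
So the event that $K_i\ge d$ for some $i\ge2$ has probability at least $c_2=1-e^{-c_1/2}$. On this event, $\max_iK_i\ge d$. Off it, $\max_iK_i\ge K_1$, and $K_1$ is independent of the event. Hence
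$$p^*\ge p+\Delta,\qquad\text{where }\Delta=c_2\sigma x/m\le p .$$

**Step 2: the bias accumulates.** Give player 2 payoff zero everywhere, and let his actions have no effect. When his matrix is zero, let $f$ select the first column and a best row against it.

The state *win* is absorbing and pays player 1 one unit per round. The state *wait* pays nothing. Under every action, it moves to *win* with probability $p$ and otherwise stays put. Put
$$F_t(q)=\sum_{j=1}^t\big(1-(1-q)^j\big),$$
so that $F_0=0$ and $F_t(q)=qt+(1-q)F_{t-1}(q)$. The true expected payoff of $t+1$ rounds from *wait* is $F_t(p)$.

Let $u_t$ be the mean value that SparseGame$(\textit{wait},t)$ returns for player 1. The returned value is at least the first-column entry of the row with the most sampled wins. Given the sampled states, each recursive call has mean $t$ at *win* and mean $u_{t-1}$ at *wait*. Thus $u_t\ge p^*t+(1-p^*)u_{t-1}$. Since $u_0=0$, induction gives
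$$u_t\ge F_t(p^*)\ge F_t(p+\Delta).$$
For $0\le q\le2p$ we have $F_{T-1}'(q)=\sum_{j=1}^{T-1}j(1-q)^{j-1}\ge T^2/8$. Therefore
$$u_{T-1}\ge F_{T-1}(p)+2b,\qquad\text{where }b=T^2\Delta/16\ge c_3T\sqrt{T\ln n/m}.$$

**Step 3: the bias causes a wrong choice.** Let $\theta=F_{T-1}(p)+b$, so that $0\le\theta\le u_{T-1}\le T$. Add an absorbing state *safe* that pays $\theta/T$ per round. Add a start state that pays nothing, from which row 1 leads to *wait* and all other rows lead to *safe*.

Consider the first column of player 1's matrix in the initial call. The entry in row 1 has mean at least $\theta+b$ and variance at most $T^2/m$. All other entries equal $\theta$. By Cantelli's inequality, row 1 is selected with probability at least $b^2/(b^2+T^2/m)\ge c_4$.

The true expected payoff of row 1 is $\theta-b$, whereas every other row earns $\theta$. Hence $B_1-V_1\ge c_4b$. ∎

## References

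1. M. Kearns, Y. Mansour and S. Singh. Fast planning in stochastic games. *Proc. UAI*, 2000. arXiv:1301.3867.
2. M. Kearns, Y. Mansour and A. Y. Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. *Proc. IJCAI*, 1999; *Machine Learning* 49 (2002), 193–208.
3. A. Jonsson, E. Kaufmann, P. Ménard, O. Darwiche Domingues, E. Leurent and M. Valko. Planning in Markov decision processes with gap-dependent sample complexity. *Proc. NeurIPS*, 2020. arXiv:2006.05879.
4. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
5. R. A. Howard and J. E. Matheson. Risk-sensitive Markov decision processes. *Management Science* 18 (1972), 356–369.
6. B. Şen, Y. Hu and D. Kuhn. Multistage conditional compositional optimization. arXiv:2604.14075, 2026.
7. M. Gheshlaghi Azar, R. Munos and H. J. Kappen. On the sample complexity of reinforcement learning with a generative model. *Proc. ICML*, 2012. arXiv:1206.6461.
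8. E. V. Slud. Distribution inequalities for the binomial law. *Annals of Probability* 5 (1977), 404–412.
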